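\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title[Bounded Deviations without Recurrence]{Non-contractible Periodic Orbits and Bounded Deviations without Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for homeomorphisms of closed hyperbolic surfaces that are isotopic to the identity and whose contractible fixed points lie in a disk. Either there is a rotational horseshoe, or every lifted orbit splits into a bounded number of pieces, each of which is bounded or follows a leaf of one geodesic lamination with bounded error. Neither recurrence nor positive speed is assumed. We deduce the corresponding classification on the torus, which removes the area-preserving and non-wandering hypotheses from two theorems of Liu and Tal.
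\end{abstract}
\maketitle

\section{Introduction}

We study the paths along which orbits of a surface homeomorphism can travel in the universal covering space when non-contractible periodic orbits are scarce. For flows this is the subject of Anosov--Weil theory \cite{An,AGZ}. For homeomorphisms, the known answers require some recurrence, or an invariant measure with positive speed. Our aim is to do without both.

Let $S$ be a closed connected oriented surface of positive genus, with a metric of constant curvature. Let $\wt S$ be its universal covering and $\Gamma$ the group of deck transformations. Let $f$ be a homeomorphism of $S$ isotopic to the identity, with a lift $\wt f$ commuting with $\Gamma$. We say that $\Fix(\wt f)$ is \emph{inessential} if its projection to $S$ lies in an open disk. As in \cite{GLP}, a \emph{rotational horseshoe} is a topological horseshoe with the following property: for some $u\in\Gamma\setminus\{1\}$, some $r\ge1$ and every rational $p/q\in(0,1]$, it contains the projection of a fixed point of $u^{-p}\wt f^{qr}$. It gives positive entropy and non-contractible periodic orbits of arbitrarily large period.

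Suppose that $\Fix(\wt f)$ is inessential and that there are no non-contractible periodic orbits. Then the orbits of $\wt f$ have uniformly bounded diameter if they are periodic (Tal \cite{Ta}), recurrent (Le Calvez and Tal \cite{LCT1}), or non-wandering (Liu and Tal \cite[Theorem 1.1]{LT}). In higher genus, Guih\'eneuf and Tal \cite{GT1,GT2} obtained bounded deviations with respect to the geodesics tracked by ergodic measures of positive speed, in the sense of \cite{GGL}. They raise in \cite{GT1} the problem of showing that, with an inessential fixed point set and no rotational horseshoe, the rotational dynamics is that of a flow. Measures cannot detect all of this dynamics, since even a flow may have unbounded orbits while all its invariant measures sit on fixed points.

Our first theorem describes every orbit. A sequence $(x_n)$ \emph{$M$-follows} an oriented unit speed geodesic $\ell$ if $d(x_n,\ell(s_n))\le M$ for some non-decreasing sequence $(s_n)$.

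\begin{theorem}\label{A}
Let $S$ have genus at least $2$, and assume that $\Fix(\wt f)$ is inessential. Then
\begin{enumerate}
\item either $f$ has a rotational horseshoe,
\item or there are constants $M,N$ and a geodesic lamination $\Lambda$ of $S$, a finite and possibly empty union of closed geodesics and oriented minimal laminations, with the following property. For every $x\in\wt S$, one can split $\Z$ into at most $N$ intervals, on each of which $(\wt f^n(x))$ has diameter at most $M$ or $M$-follows a lift of a leaf of $\Lambda$. Non-closed leaves are followed only in the positive direction.
\end{enumerate}
\end{theorem}

The second case holds whenever $f$ has zero entropy, or its non-contractible periodic orbits have bounded periods. Each half-orbit is then bounded, or tends to an endpoint of a leaf while staying at bounded distance from that leaf. Several pieces are needed even for a flow going from one closed orbit to another. The hypothesis on fixed points cannot be dropped; see \cite{KT} and the remark after \cite[Theorem D]{GT2}. Theorem~\ref{A} complements the bound on non-wandering points in \cite[Theorem 1.1]{LT}, which we neither use nor reprove.

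On the torus, call $\wt f$ \emph{uniformly bounded} if the displacements $\wt f^n(x)-x$ form a bounded set. Following \cite{LT}, $\wt f$ has the \emph{strong dynamical direction} $v$ if it is not uniformly bounded and, for some $M$,
\[
|\langle \wt f^n(x)-x,v^\perp\rangle|\le M,\qquad \langle \wt f^n(x)-x,v\rangle\ge -M\qquad(x\in\R^2,\ n\ge0).
\]
Theorem 1.2 of \cite{LT} shows that case (1) or case (3) below holds if $f$ preserves area and has no non-contractible periodic orbit. In general just one more case appears.

\begin{theorem}\label{B}
Let $S=\T^2$. Assume that $\Fix(\wt f)$ is non-empty and inessential, and that $f$ has no rotational horseshoe. Then one of the following holds.
\begin{enumerate}
\item $\wt f$ is uniformly bounded.
\item There are $v\in\Z^2\setminus\{0\}$ and $M,N$ such that every orbit splits into at most $N$ pieces, each $M$-following a line directed by $v$ or $-v$.
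\item $\wt f$ has a strong dynamical direction of irrational slope.
\end{enumerate}
\end{theorem}

In particular, deviations are bounded in some direction, even when the rotation set $\rho(\wt f)$ is $\{0\}$. For non-degenerate rotation segments, bounded perpendicular deviations are due to D\'avalos \cite{Da} and to Salom\~ao and Tal \cite{ST}. As a consequence, the main theorem of \cite{LT} (Theorem 1.3 there) holds without its non-wandering hypothesis.

\begin{theorem}\label{C}
Let $S=\T^2$, and let $\rho(\wt f)$ be a segment from $0$ to a vector $v$ of irrational slope. Then $\wt f$ has the strong dynamical direction $v$.
\end{theorem}

A higher genus analogue of this last statement is \cite[Theorem E]{GT2}. Our proofs use the forcing theory of \cite{LCT1,LCT2}. Recording an orbit by its visits to finitely many small disks is an idea from \cite{LT}, and paths crossing the strip of a transverse loop are studied in \cite{LCT2,GLP,GT1}.

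The paper is organized as follows. Section 2 contains notation and preliminaries. In Section 3 we show that an orbit making no homological progress follows boundedly many closed geodesics. In Section 4 we limit the ways in which an orbit can pass by a geodesic. In Section 5 we prove Theorem~\ref{A}, and then Theorems \ref{B} and \ref{C}.

\section{Generalities on Transverse Paths and Forcing}

In this section $S$ may be the torus. We assume that $\Fix(\wt f)$ is inessential and non-empty; the latter is automatic in higher genus. Standard hyperbolic geometry \cite{BH} and the basic structure of geodesic laminations \cite{CB} are used freely. The symbol $\wedge$ denotes algebraic intersection.

\subsection{Transverse Foliation and Crossings}
By \cite{BCL,LC}, there are a maximal isotopy $I$ with $\Fix(I)\neq\emptyset$, whose lift ends at $\wt f$, and an oriented foliation $\F$ of $S\setminus\Fix(I)$ transverse to $I$. Take a closed disk $D$ containing $\Fix(I)$ in its interior, and let $\Sigma$ be the component of $S\setminus\Fix(I)$ containing $S\setminus D$. Orbits outside $\Sigma$ have uniformly bounded lifts, and we ignore them.

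Let $\wh\Sigma$ be the universal covering of $\Sigma$, with group $G$ and with the lift $\wh f$ given by $I$. There is a natural morphism $\theta:G\to\Gamma$ and an equivariant map $\wh\Sigma\to\wt S$, whose images are denoted by a tilde. Each leaf $a$ in $\wh\Sigma$ bounds closed half-planes $R(a)$ and $L(a)$, with $\wh f(L(a))\subset L(a)$ and $\wh f^{-1}(R(a))\subset R(a)$. Transverse paths go from $R(a)$ to $L(a)$. The leaves common to two transverse paths form an interval of each.

A transverse path $\alpha$ from a leaf $a$ to a leaf $b$ is \emph{admissible} if some orbit meets both $R(a)$ and $L(b)$. Put
\[X_\alpha=R(a)\cup\alpha\cup L(b).\]
The complement of $X_\alpha$ has two components, its \emph{sides}. A transverse path \emph{crosses} $\alpha$ if its end leaves lie on opposite sides of $X_\alpha$. This is the $\F$-transverse intersection of \cite{LCT1}. It is symmetric and persists when the paths are extended.

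Let $\delta$ be any path with the same endpoints as $\alpha$. Every leaf meeting $\alpha$ meets $\delta$, and leaves are unbounded. This gives the following rule.
\begin{itemize}
\item[$(*)$] If a path $\eta$ misses $a\cup b$ and the leaves of its endpoints miss $\delta$, then $\eta\wedge\delta=\pm1$ when these leaves lie on opposite sides of $X_\alpha$, and $\eta\wedge\delta=0$ otherwise.
\end{itemize}

\begin{lemma}[{\cite[Proposition 20]{LCT1}, \cite[Theorems M, N]{LCT2}; see also \cite[Section 3]{GLP}}]\label{forcing}\leavevmode
\begin{enumerate}
\item If admissible paths from $a$ to $b$ and from $c$ to $d$ cross, then the transverse paths from $a$ to $d$ are admissible.
\item Let an admissible path $\alpha$ cross $T\alpha$, with $T\in G$ and $\alpha(t)=T\alpha(s)$, $s<t$. Then some point $x$ with $\wh f^r(x)=Tx$, $r\geq1$, has a whole transverse trajectory meeting the same leaves as the line $\prod_{k\in\Z}T^k\alpha|_{[s,t]}$. If $\theta(T)\ne1$, then $f$ has a rotational horseshoe.
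\end{enumerate}
\end{lemma}

We therefore assume from now on:
\begin{itemize}
\item[(H)] no admissible path $\alpha$ crosses a translate $T\alpha$ with $\theta(T)\neq1$.
\end{itemize}

\subsection{Marks and Itineraries}
Each $\wh z\in\wh\Sigma$ has a neighbourhood whose points $x$ admit a transverse path from $\wh f^{-1}(x)$ to $\wh f(x)$ through $\wh z$ (cf.\ \cite[Lemma 17]{LCT1}). Take an open neighbourhood $D'$ of $\Fix(I)$ whose points stay in $D$ during two units of time of the isotopy. Cover the compact set $\Sigma\setminus D'$ by small disks of the above kind, centred at the points of a finite set $Z$ of \emph{marks}.

At each even time at which an orbit lies in one of these disks, we choose one such disk and say that the orbit \emph{visits} the corresponding lift of its centre. An \emph{itinerary} is a finite string of consecutive visits, together with a transverse path through them. This path is admissible. A substring is a \emph{block}. The \emph{trace} of an itinerary is the isotopy trajectory, with detours inside the disks to the visited points.

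There is $d_0$ such that, in $\wt S$, the trace between consecutive visits has diameter at most $d_0$, and so does any trajectory without visits. Thus orbit segments and itineraries are interchangeable up to bounded error. A block is \emph{large} if it visits three distinct points of $\wt S$ over the same mark, and \emph{small} otherwise. Small blocks have uniformly bounded diameter.

Two visits $\wh z$, $T\wh z$ of an itinerary define a transverse \emph{loop} $\lambda$ in $\Sigma$. Its \emph{period} is the path between these visits. Its \emph{lifts} are the $G$-translates of the line formed by the $T^k$-images of the period. The \emph{base leaves} of a lift are the leaves through the junctions of its periods.

\subsection{Punctures and Tame Loops}

\begin{lemma}\label{punct}
There are a finite non-empty set $P\subset\Fix(I)$, with preimage $\wt P\subset \wt S$, and for each lift $\wt z$ of a mark a set $P(\wt z)\subset\wt P$ of at most two points, with this property. Every closed transverse curve $J\subset\wt S$ meeting the leaf of $\wt z$ has non-zero winding number around some point of $P(\wt z)$.
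\end{lemma}
\begin{proof}
By the Poincar\'e--Bendixson theorem, the limit set of a bounded half-leaf of $\wt z$ contains a singularity, or is a closed leaf and so surrounds one. Put one such singularity in $P(\wt z)$ for each bounded half-leaf, equivariantly.

The winding number of $J$ is monotone along the leaf and jumps at $J$. So it is eventually a non-zero constant on one half-leaf, which must be bounded. It takes the same value at the chosen singularity. In the case of a closed leaf, this is because $J$ can neither meet that leaf nor lie inside it.
\end{proof}

Give $S^\circ=S\setminus P$ a complete hyperbolic metric of finite area, and put $\Gamma^\circ=\pi_1(S^\circ)$. The \emph{geodesic} of a loop is its geodesic representative in $S^\circ$, if there is one.

A transverse loop is \emph{tame} if the number of its lifts meeting a leaf is bounded independently of the leaf. If finitely many transverse loops have homology classes adding up to $0$ in $S$, then each is tame. Indeed, their dual function is bounded, is monotone along leaves, and jumps at each intersection. A transverse path \emph{traverses} a lift $\wh\lambda$ if its end leaves miss $\wh\lambda$ and lie on opposite sides of it.

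\begin{lemma}\label{geod}
Let $\lambda,\mu$ be transverse loops, with $\lambda$ tame. If their geodesics cross, then a subpath of a lift of $\mu$ traverses a lift of $\lambda$. The same holds for closed transverse curves in $\wt S$, with geodesics taken in $\wt S\setminus\wt P$.
\end{lemma}
\begin{proof}
In the universal covering of $S^\circ$, long pieces of a lift of $\mu$ have non-zero intersection number with arbitrarily many lifts of $\lambda$. Hence, in $\wh\Sigma$, arbitrarily many lifts of $\lambda$ separate the endpoints of such a piece. Only boundedly many of them meet its end leaves.
\end{proof}

\subsection{Forcing Results}
The next lemma is a variant of \cite[Proposition 43]{LCT1}.

\begin{lemma}\label{three}
In the situation of Lemma~\ref{forcing}(2), the curve $J=\wt\alpha|_{[s,t]}$ is closed, and it meets the leaves of at most two lifts of each mark. In particular, an admissible path cannot contain two subpaths separated by a large block, one of which crosses a translate of the other.
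\end{lemma}
\begin{proof}
By (H), $J$ is closed, so its projection is tame. Let $\wh J=\prod_k T^k\alpha|_{[s,t]}$; all its compact subpaths are admissible.

Suppose that a compact subpath $\eta$ of $g\wh J$ traverses $\wh J$, and let $\phi$ be a leaf meeting $\wh J$. Then $\eta$ meets $T^k\phi$ for only finitely many $k$. Otherwise tameness would make $g\wh J$ invariant under a non-trivial power of $T$, and these leaves would leave $\eta$ along $g\wh J$. So $\eta$ crosses a long subpath of $\wh J$, and (H) gives $\theta(g)=1$.

By Lemma~\ref{geod}, for $u\in\Gamma\setminus\{1\}$ the geodesics of $J$ and $uJ$ in $\wt S\setminus\wt P$ do not cross. Their fillings in $\wt S$ cannot be nested, so they are disjoint. Thus the set $Q\subset\wt P$ of points around which $J$ has non-zero winding number is disjoint from $uQ$. This also holds if $J$ has no geodesic, since then $Q$ has at most one point. If $J$ met the leaves of $u_1\wt z,u_2\wt z,u_3\wt z$, the three disjoint sets $u_i^{-1}Q$ would all meet $P(\wt z)$, which is impossible.
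\end{proof}

\begin{lemma}\label{order}
Let $\alpha_1$ precede $\alpha_2$ in an admissible path. No itinerary contains, in this order, a subpath crossing a translate of $\alpha_2$, a large block, and a subpath crossing a translate of $\alpha_1$.
\end{lemma}
\begin{proof}
Follow the itinerary up to its crossing with the translate of $\alpha_1$, and then follow the translated path to the end of $\alpha_2$. The result is admissible by Lemma~\ref{forcing}(1), and contradicts Lemma~\ref{three}.
\end{proof}

\section{Homological Displacement and Closed Geodesics}

From now until Subsection~\ref{torus}, the genus is at least $2$. Joining the marks to a base point by fixed paths gives each itinerary $\beta$ a class $[\beta]\in H_1(S,\R)$. Let $\mathcal K\subset H^1(S,\R)$ be the convex cone of classes that are bounded below on all the $[\beta]$. Fix $\xi$ in its relative interior, and a primitive $h:\wt S\to\R$ of a smooth form representing $\xi$. An \emph{axis} of a family of closed geodesics is a lift of one of them, with either orientation.

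The main result of this section is the following.

\begin{prop}\label{pieces}
There are $C$ and a finite non-empty set $\mathcal S$ of closed geodesics of $S$ with this property. Every orbit segment of $\wt f$ from $x$ to $y$ satisfies $h(y)-h(x)\ge-C$, and splits into at most $C(1+|h(y)-h(x)|)$ pieces, each $C$-following an axis of $\mathcal S$.
\end{prop}

Fix $r_0$ such that an itinerary with two visits has $|\xi([\beta])|\le r_0-1$. Call an itinerary \emph{slow} if $|\xi([\beta])|\le r_0$. For $\xi'\in\mathcal K$ we have $\xi-\varepsilon\xi'\in\mathcal K$ for small $\varepsilon>0$. Hence every class of $\mathcal K$ is bounded on the blocks of slow itineraries.

Visits $g_1\wh z,\dots,g_k\wh z$ of an itinerary, listed in order, are \emph{aligned} if the images of the $g_i$ in $\Gamma^\circ$ have the form $gc^{n_i}$. By Lemma~\ref{punct}, no transverse loop through a mark is trivial in $\Gamma^\circ$. So visits to the same mark always have distinct images, and in the aligned case $(n_i)$ is strictly monotone. Indeed, loops $\lambda,\lambda'$ representing $c^n,c^{-n'}$ with $n,n'>0$ would give the trivial loop $\lambda^{n'}\lambda'^{n}$.

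The \emph{width} of a set of visits is the least number of subsets covering it, each aligned or contained in a small block. Width is subadditive.

\begin{lemma}\label{width}
The set of visits of a slow itinerary has uniformly bounded width.
\end{lemma}

We prove this lemma in Subsection~\ref{pfwidth}.

\subsection{Proof of Proposition~\ref{pieces} using Lemma~\ref{width}}
The lower bound holds because $\xi\in\mathcal K$. Cutting each time $\xi$ has increased by $1$ reduces the rest to slow itineraries. Let $k$ bound their width. After removing at most $k$ small blocks, we may treat a block whose visits are partitioned into at most $k$ aligned sets. In $\wt S$, each such set is a single point, or a sequence $u^{n_i}y$ with $u\ne1$ and $n_i$ increasing.

Cut the block into consecutive \emph{cells}, each visiting exactly $k+1$ points of $\wt S$, and a remainder. These all have bounded diameter. Each cell contains two distinct points of one aligned set, which we assign to the cell. Since these points are at bounded distance, the axis of the set lifts a geodesic from a fixed finite list $\mathcal S$. The set stays at bounded distance from this oriented axis, and each of its points is further along it than the previous one by at least the systole of $S$.

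Suppose consecutive cells are assigned sets $U,U'$ with different oriented axes. For given $U,U'$ this happens boundedly often. If the axes are distinct, all such cells lie in a set of bounded diameter, and each contains a new point of $U$. If the axes are opposite, the positions of these cells must advance with $U$ and recede with $U'$, up to bounded error.

So the block splits into boundedly many stretches, each with a single oriented axis. In a stretch, one reaches a given later cell by repeatedly jumping to the last intermediate cell with the current set, and then moving to the next cell. At most $k$ jumps are needed, and each loses a bounded distance along the axis. Hence the stretch $C$-follows its axis for a uniform $C$. \qed

\begin{coro}\label{convex}
There is $C_1$ such that the convex hull of any orbit segment lies within $C_1$ of that segment.
\end{coro}
\begin{proof}
It suffices to treat the geodesic $[x,y]$ joining the endpoints, and we adapt the usual proof of the Morse lemma. Let $o\in[x,y]$ be at maximal distance $\Delta$ from the orbit segment. Take points of $[x,y]$ at distance $2\Delta$ from $o$ on either side (or the endpoints), and join them to orbit points within $\Delta$. These orbit points are at most $6\Delta$ apart. By Proposition~\ref{pieces}, we get a detour with $O(1+\Delta)$ geodesic sides that stays at distance $\Delta-O(1)$ from $o$. Thinness of triangles gives $\Delta=O(\log(2+\Delta))$.
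\end{proof}

\subsection{Proving Lemma~\ref{width}}\label{pfwidth}
Let $\lambda$ be a loop of some itinerary. An \emph{event} for $\lambda$ in an itinerary $\beta$ is a minimal subpath traversing a given lift of $\lambda$. It has a sign. It is \emph{outer} if it meets a base leaf of that lift, and \emph{inner} otherwise. We use three facts.
\begin{itemize}
\item An inner event crosses a translate of the period of $\lambda$.
\item Two outer events of opposite signs have translates that cross. Indeed, translate them to the same lift and the same base leaf. Their four end leaves then lie in the four quadrants cut out by these two lines.
\item If $\lambda$ is tame, the signed number of events differs from $[\beta]\wedge[\lambda]$ by a constant bounded in terms of $\lambda$. Indeed, only boundedly many lifts meet the end leaves of $\beta$.
\end{itemize}

Let $\mathcal E,\mathcal E'$ be families of events such that no large block lies between an element of $\mathcal E$ and a later element of $\mathcal E'$. Cut at the earliest end of an element of $\mathcal E$ and at the latest start of an element of $\mathcal E'$. This splits the itinerary into three possibly empty blocks: one without elements of $\mathcal E$, a small one, and one without elements of $\mathcal E'$. Together with Lemmas \ref{three} and \ref{order}, this gives:
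\begin{itemize}
\item[(a)] Given disjoint blocks $\alpha_1,\dots,\alpha_m$ of an itinerary, every itinerary splits into boundedly many blocks, each small or having inner events for the loops of at most one $\alpha_j$.
\item[(b)] Given $\lambda$, every itinerary splits into three blocks, each small or having all its outer events of the same sign.
\item[(c)] If $\lambda$ is tame, then $[\beta]\wedge[\lambda]$ is bounded above or bounded below on the itineraries without inner events for $\lambda$.
\end{itemize}
To see (c), suppose it fails. Taking $\mathcal E=\mathcal E'$, we find one itinerary with two positive outer events separated by a large block, and another with two such negative events. This contradicts Lemma~\ref{order}.

Put $\nu=\dim H_1(S,\R)$ and $m=\nu+2$.

\begin{lemma}\label{cone}
Let $\alpha_1,\dots,\alpha_m$ be disjoint blocks of an itinerary. Suppose each $\alpha_j$ has a family of tame loops whose classes span the same subspace $E$. Then, for $e\in E$, the number $[\beta]\wedge e$ is bounded on blocks of slow itineraries.
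\end{lemma}
\begin{proof}
Work in the quotient of $H_1(S,\R)$ by the annihilator of $E$ under $\wedge$, with some norm. Call $\beta$ \emph{$j$-free} if it has no inner event for the loops of $\alpha_i$, $i\ne j$. Let $\Omega_j$ be the compact set of limits of $[\beta]/\|[\beta]\|$ over $j$-free itineraries with $\|[\beta]\|\to\infty$.

Suppose $0$ lies in the convex hull of $\bigcup\Omega_j$. Then it is a positive combination of at most $\nu+1$ vectors, and some index $i$ is not used by them. One of the given loops of $\alpha_i$ has non-zero intersection with the first vector. It then has intersection of the opposite sign with another one, contrary to (c).

So some linear form $\xi'$ is positive on $\bigcup\Omega_j$. Hence $\xi'([\beta])\ge c\|[\beta]\|-c'$, with $c>0$, for all $j$-free itineraries. By (a), the same holds for all itineraries after enlarging $c'$. Thus $\xi'\in\mathcal K$, and the lemma follows.
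\end{proof}

\begin{lemma}\label{five}
Let $g_1,\dots,g_5\in\Gamma^\circ$ be distinct. If the geodesics of the elements $g_i^{-1}g_j$ cross neither themselves nor one another, then the $g_i$ lie in a coset of a cyclic group.
\end{lemma}
\begin{proof}
We use Serre's lemma \cite[I.6.5]{Se}: finitely many tree automorphisms $a_i$ have a common fixed point if each $a_i$ and each $a_i^{-1}a_j$ has a fixed point. Complete the geodesics to a pants decomposition, and apply the lemma to its dual tree. Then all $g_i^{-1}g_j$ lie in the group $\Pi$ of one pair of pants, and are peripheral in it. Colour the pair $\{i,j\}$ by the corresponding boundary component.

The group $\Pi$ is the free product of any two suitably chosen boundary subgroups. By Serre's lemma again, a triangle with at most two colours has its three elements in one cyclic group, and is monochromatic. Two of the four edges at a vertex have the same colour, so there is a monochromatic triangle. The three edges from any other vertex to this triangle include one of its colour, or two of the same colour. In both cases all three have its colour. It follows that every triangle is monochromatic, so the $g_1^{-1}g_i$ commute.
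\end{proof}

\begin{proof}[End of the proof of Lemma~\ref{width}]
Consider the finite graph whose vertices are the marks and whose edges are the $\Gamma$-orbits of pairs of consecutive visits. Its closed walks are represented by transverse loops, and their classes generate a rational polyhedral cone $\mathcal C$. Take an integral class $\xi_0\geq0$ on $\mathcal C$ that vanishes there only on $\mathcal C\cap-\mathcal C$. Then $\xi_0\in\mathcal K$, and every loop on which $\xi_0$ vanishes is tame. So the visits of a slow itinerary split into boundedly many sets, each lying over one mark and having only tame loops.

If the lemma fails, we get a \emph{bad sequence} $(U_n)$: each $U_n$ is a set of visits of a slow itinerary to a fixed mark $z$, all its loops are tame, and the widths tend to infinity.

\smallskip
\noindent\emph{Claim.} There are a non-aligned set $F$ of five visits in some $U_{n_0}$, and a bad sequence of subsets of the $U_n$, whose loops have geodesics crossing none of those of $F$.
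\smallskip

Take $U_{n_0}$ so wide that it contains $m^{\nu+1}$ consecutive subsets of width at least $5$. Group them into an $m$-ary tree, and attach to each node the span of the classes of its loops. The dimension cannot drop $\nu+1$ times along a branch. So some node has $m$ children with the same span $E$. Let $\alpha_1,\dots,\alpha_m$ be the blocks they determine.

By subadditivity, whenever the itineraries are cut into boundedly many blocks, or the $U_n$ into boundedly many subsets, we can keep one part of each and extract a bad sequence. By (a), we may thus assume that the blocks $\beta_n$ carrying $U_n$ have no inner event for the loops of one fixed $\alpha_j$. Choose a non-aligned set $F$ of five visits in the corresponding child. By (b), we may assume that for each loop of $F$ all events in $\beta_n$ have the same sign. By Lemma~\ref{cone}, their number is then bounded. Cutting again, we may assume that there are no events for these loops at all.

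Fix a lift $\wh z$. Finitely many lifts $\wh\lambda$ of loops of $F$ meet its leaf. Colour a visit $g\wh z\in U_n$ by recording, for each of these $\wh\lambda$, which side of $g\wh\lambda$, if any, contains a whole leaf met by $\beta_n$. We may assume that $U_n$ is monochromatic.

Let $\mu$ be the loop between visits $g\wh z$ and $Tg\wh z$ of $U_n$. Its lift is made of pieces of the paths $T^k\beta_n$. Suppose a minimal subpath of this lift traverses a lift $\wh\lambda$ of a loop of $F$, say from right to left. The junctions inside this subpath lie on leaves meeting $\wh\lambda$. At each junction, equality of colours shows that if $T^k\beta_n$ meets a leaf lying on the right of $\wh\lambda$, then so does $T^{k+1}\beta_n$. Hence the last translate involved meets leaves on both sides, and $\beta_n$ has an event. This contradiction and Lemma~\ref{geod} prove the claim.

Iterating the claim gives sets $F_1,F_2,\dots$ such that geodesics from different sets do not cross. By Lemma~\ref{five}, each $F_i$ provides two crossing geodesics or a self-crossing one. These fill infinitely many disjoint essential subsurfaces of $S^\circ$ with negative Euler characteristic, which is absurd.
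\end{proof}

\section{Passages along a Geodesic}

\subsection{Leaves that Stay Away from a Geodesic}
The foliation $\F$ consists of the orbits of a continuous flow with fixed point set $\Fix(I)$ \cite{Wh}. So the following result applies to its half-leaves.

\begin{lemma}[Anosov \cite{An}]\label{anosov}
If the fixed points of a flow on $S$ lie in a disk, then every lifted half-orbit is bounded or converges to a point of $\partial\wt S$.
\end{lemma}

For a lift $y\in\wt S$ of a mark, let $\Theta(y)$ be the set of the at most two ideal ends of its leaf. A closed geodesic is \emph{special} if one of its axes ends at a point of some $\Theta(y)$. There are finitely many special geodesics.

\begin{lemma}\label{exit}
There is $R_0$ such that, for every $r$, all large enough $R$ have this property. An orbit segment staying at distance at least $R$ from a geodesic $\ell$ lies in a half-plane $V$ with $d(V,\ell)>r$. Moreover, it has a visit whose whole leaf lies in $V$, unless it has diameter at most $R_0$ or lies within $R_0$ of a special axis.
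\end{lemma}
\begin{proof}
By Corollary~\ref{convex}, the convex hull of the segment is at distance at least $R-C_1$ from $\ell$. Let $\partial V$ be the perpendicular bisector of the shortest geodesic between the two.

Suppose that the leaves of all the visits $y_i$ meet $H=\wt S\setminus V$. For large $R$, the set $H$ is far from $y_i$ and has small visual diameter. By Lemma~\ref{anosov}, it is seen from $y_i$ almost in the direction of some $e_i\in\Theta(y_i)$. So the angle at $y_i$ between $e_i$ and $e_{i+1}$ tends to $0$, uniformly, as $R\to\infty$. There are finitely many configurations $(y_i,e_i,y_{i+1},e_{i+1})$ modulo $\Gamma$. Hence for large $R$ all $e_i$ equal one point $e$.

The points $y$ with $e\in\Theta(y)$ form at most $2|Z|$ orbits of the stabilizer of $e$, and there are finitely many such $e$ modulo $\Gamma$. The stabilizer is trivial or translates along a special axis. This gives the two exceptions.
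\end{proof}

\begin{lemma}\label{special}
Let $\gamma,\gamma'$ be special geodesics, possibly equal. If each has a non-zero power homotopic to a transverse loop, then they do not cross.
\end{lemma}
\begin{proof}
Let $A,A'$ be crossing axes, with translations $t,t'$, and let $\wt\lambda,\wt\lambda'$ be transverse curves following them. For large $k$, the curves $t'^{\pm k}\wt\lambda$ separate the closure of $A$ from the two ends of $A'$. Likewise the curves $t^{\pm k}\wt\lambda'$ separate the closure of $A'$ from the ends of $A$. Choose small half-planes $V_\pm$ and $V'_\pm$ around the ends of $A$ and $A'$.

Translating a half-leaf that converges to an end of $A$ by a power of $t$, we get a leaf arc joining $V_-$ to $V_+$. It has zero intersection number with $t'^{\pm k}\wt\lambda$, and all intersections have the same sign. So it misses these curves, and therefore misses $V'_\pm$. Similarly, a leaf arc joins $V'_-$ to $V'_+$ and misses $V_\pm$. The two arcs must meet, although neither contains an endpoint of the other. This is impossible for arcs of leaves.
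\end{proof}

\subsection{Crossing and Turning Back}
A \emph{passage} along $\ell$ with \emph{margin} $r$ is an itinerary whose first and last leaves lie, in $\wt S$, in half-planes $V,V'$ at distance greater than $r$ from $\ell$. It is a \emph{crossing passage} if $V$ and $V'$ are on opposite sides of $\ell$.

\begin{prop}\label{cross}
Let $\Lambda_0$ be a minimal set of the geodesic flow of $S$. Suppose that orbit segments of arbitrarily large diameter $m$-follow lifts of geodesics of $\Lambda_0$. Then no itinerary contains two disjoint crossing passages with margin $m+d_0$ along such lifts.
\end{prop}
\begin{proof}
Suppose there are two: $\alpha$ from the leaf $a$ to $b$, and later $\alpha'$ from $c$ to $d$. The invariant set
\[W=\bigcup_{k\in\Z}\wh f^k\big(R(a)\cup L(d)\big)\]
is path connected. Take a path $\delta\subset W$ from $a$ to $d$, and put $Y=R(a)\cup\delta\cup L(d)$. Since $L(d)\subset L(b)$, the sets $X_\alpha$ and $Y$ contain proper paths that differ by a compact cycle. So there is a compact set $K$ such that points outside $K$ separated by $X_\alpha$ are also separated by $Y$.

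Take a very long orbit segment following a geodesic of $\Lambda_0$. Let $\beta\subset\wh\Sigma$ be its isotopy trajectory, from $y$ to $y'=\wh f^q(y)$. By minimality, this geodesic comes arbitrarily close to translates of the geodesics of both passages, with bounded gaps. So there are distinct $u_1,u_2,u_3\in\Gamma$ such that $\wt\beta$ has intersection number $\pm1$ with $u_1\wt\alpha$, $u_2\wt\alpha'$, $u_3\wt\alpha$, and misses their end leaves. We can arrange that it meets these paths in this order, at places arbitrarily far from one another and from its endpoints. The three paths, together with their end leaves, are then pairwise disjoint.

Choose $g_i\in\theta^{-1}(u_i)$ such that $X_1=g_1X_\alpha$, $X_2=g_2X_{\alpha'}$ and $X_3=g_3X_\alpha$ each separate $y$ from $y'$. These sets are pairwise disjoint, and they occur in this order between $y$ and $y'$. Also $y,y'\notin g_1K\cup g_3K$.

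We claim that $g_1W$ meets $g_3W$. If not, $g_1Y$ separates $y$ from the connected set $g_3W$, and $g_3Y$ separates $y'$ from $g_1W$. Apply $\wh f^q$ to the first statement. We find that each of the disjoint closed sets $\wh f^q(g_1Y)\subset g_1W$ and $g_3Y\subset g_3W$ separates $y'$ from the other. This is impossible.

No orbit meets both $g_1R(a)$ and $g_3R(a)$, since these sets are disjoint and backward invariant. Similarly no orbit meets both $g_1L(d)$ and $g_3L(d)$. Hence some orbit meets $g_iR(a)$ and $g_jL(d)$, where $\{i,j\}=\{1,3\}$. This gives an admissible path $\eta$ from $g_ia$ to $g_jd$. It crosses $g_2\alpha'$, because $X_2$ separates $X_1$ from $X_3$. It also ends with a subpath from $g_jc$ to $g_jd$. So $\eta$ crosses $g_2g_j^{-1}\eta$, contrary to (H).
\end{proof}

\begin{prop}\label{same}
Given a closed geodesic and numbers $m,n$, there is $L$ with this property. Consider a passage with margin $m+d_0$ along one of its axes $A$. Suppose that $V$, $V'$ and the orbit points farther than $m$ from $A$ project orthogonally into $n$ unit intervals of $A$. If the projection of the passage has diameter at least $L$, then it is a crossing passage.
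\end{prop}
\begin{proof}
Let $t$ generate the stabilizer of $A$, and let $Y\subset A$ be the $d_0$-neighbourhood of the $n$ intervals. The number of $k$ with $t^kY\cap Y\ne\emptyset$ is bounded. For large $L$, the passage therefore visits three points $t^{k_i}y$ such that the sets $t^{-k_i}Y$ are disjoint. Let $\alpha_1,\alpha_2,\alpha_3$ be translates of the passage in $\wh\Sigma$, lying over its images under $t^{-k_i}$, for which these visits are one and the same point $\wh y$. Let $\phi$ be the leaf of $\wh y$.

In $\wt S$, the two half-planes of each $\wt\alpha_i$ miss the traces and half-planes of the other two. By (H), no lift of $\wt\alpha_i$ crosses a lift of $\wt\alpha_j$ for $i\neq j$. By $(*)$, their traces have intersection number $0$.

Suppose that $V$ and $V'$ are on the same side of $A$. Extend the traces equivariantly by rays in their half-planes. The ideal ends bound three intervals on that side. These are unlinked translates of each other, hence disjoint.

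The initial leaves $a_i$ of the $\alpha_i$ bound disjoint half-planes in $R(\phi)$, so they are ordered along $\phi$. Say $a_2$ is in the middle. Let $\eta$ follow the trace of $\alpha_1$ up to $\wh y$, and then the trace of $\alpha_3$ back to its start. Since the three intervals are disjoint, $\wt\eta$ has intersection number $0$ with the trace of $\wt\alpha_2$.

By $(*)$, this number is a sum of signs, over the lifts $\alpha$ of $\wt\alpha_2$ for which $X_\alpha$ separates $a_1$ from $a_3$. Such a lift meets $\phi$, since otherwise $\alpha_1$ or $\alpha_3$ would cross it. So its initial leaf lies between $a_1$ and $a_3$ along $\phi$, and all the signs agree. As $\alpha_2$ is one of these lifts, the sum is not $0$, a contradiction.
\end{proof}

\subsection{Counting Long Runs}
Given $m$, a \emph{run} along an axis $A$ is an orbit segment that $m$-follows $A$ in one of its directions. The \emph{$R$-span} of $A$ in an orbit segment is the part between the first and last points within $R$ of $A$.

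\begin{lemma}\label{runs}
Let $\mathcal S_0\subset\mathcal S_1$ be finite sets of closed geodesics, let $m>0$, and let $\mathcal O$ be a set of orbit segments. Suppose that for every $R$ there is $n$ such that, in any segment of $\mathcal O$, the $R$-span of any axis of $\mathcal S_0$ splits into at most $n$ runs along axes of $\mathcal S_1$. Then there are $L,N$ such that a segment of $\mathcal O$ contains runs of diameter at least $L$ along at most $N$ axes of $\mathcal S_0$.
\end{lemma}
\begin{proof}
Fix $R\geq m$ from Lemma~\ref{exit} with $r=m+d_0+1$, and the corresponding $n$. Then take $L$ large. We may discard the geodesics of $\mathcal S_0$ whose runs have bounded diameter, so that Proposition~\ref{cross} applies to the others.

For each axis $A$ with a run of diameter at least $L$, choose such a run and a time $\tau_A$ cutting it into halves of diameter at least $L/3$. Distinct axes among those involved, including special ones, stay close only along a bounded length. For large $L$ this has three consequences.
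\begin{itemize}
\item The run of $A$ contains no $\tau_{A'}$ with $A'\ne A$.
\item The span of $A$ contains at most $n$ of the times $\tau_{A'}$. Indeed, it then contains half of the run of $A'$, so one of its $n$ pieces follows $A'$.
\item A piece of orbit containing two of these times contains half of each run, so it is not an exception in Lemma~\ref{exit}.
\end{itemize}
Thus, for all but boundedly many $A$, Lemma~\ref{exit} extends the span of $A$ in both directions to a passage along $A$. This passage contains at most $n+4$ of the chosen times, including $\tau_A$. Its two added parts lie in $V$ and $V'$, and the pieces of the span that follow other axes have bounded projection to $A$. By Proposition~\ref{same}, it is a crossing passage.

If there were too many axes, two of these passages would be disjoint and would lie along axes of the same geodesic. This contradicts Proposition~\ref{cross}.
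\end{proof}

\section{Laminations and Bounded Deviations}

\subsection{Proof of Theorem~\ref{A}}
We prove the second alternative assuming (H). It is enough to treat finite orbit segments with uniform constants, since a diagonal argument then gives the statement for whole orbits.

\smallskip
\noindent\emph{Step 1: straight pieces.} Call an axis of $\mathcal S$ \emph{null} if $\xi$ vanishes on its closed geodesic. The oscillation of $h$ on the $R$-neighbourhood of a null axis is bounded in terms of $R$. By Proposition~\ref{pieces}, Lemma~\ref{runs} applies to the null geodesics, with $m=C$ and $\mathcal S_1=\mathcal S$. So any orbit segment splits into boundedly many pieces, each of which is a run or contains no run of diameter $L$ along a null axis.

Along the other axes, $|h|$ varies linearly with distance. Applying Proposition~\ref{pieces} inside a piece of the second kind, we get
\[d(x_i,x_j)\le C'\big(1+|h(x_j)-h(x_i)|\big)\]
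for all its points. Also $h$ is Lipschitz, and non-decreasing along orbits up to $C$. So the piece, parametrized by $h$, is a uniform quasi-geodesic.

By the Morse lemma, there is $m_1$ such that every orbit segment splits into boundedly many \emph{straight} pieces. Here a segment is straight if it $m_1$-follows its \emph{chord}, the geodesic from its first point to its last.

\smallskip
\noindent\emph{Step 2: the lamination.} Let $\mathcal G\subset T^1S$ be the set of limits of unit vectors tangent to chords of straight segments, at points whose distance to both ends tends to infinity. It is compact and invariant under the geodesic flow. Each of its minimal subsets satisfies the hypothesis of Proposition~\ref{cross}.

Suppose that geodesics of two minimal subsets $\Lambda_0,\Lambda_1$, possibly equal, cross. Then every geodesic of $\Lambda_1$ crosses $\Lambda_0$ at a definite angle with bounded gaps. If $\Lambda_1$ is not a special closed geodesic, its geodesics stay near special axes only for bounded lengths. By Lemma~\ref{exit}, a long orbit segment following $\Lambda_1$ then contains two disjoint crossing passages along $\Lambda_0$, contrary to Proposition~\ref{cross}. By symmetry, both sets are special closed geodesics. A long run along either one visits two points that differ by a translation along its axis, and so provides a transverse loop. This contradicts Lemma~\ref{special}.

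Hence the minimal subsets of $\mathcal G$ project to finitely many disjoint minimal laminations. Let $\Lambda$ be their union and $\wt\Lambda$ its lift.

Let $\Lambda_0\subset\mathcal G$ be minimal and not a closed orbit. Orbit segments following it have only bounded runs along axes of $\mathcal S$. By Proposition~\ref{pieces}, $h$ increases at least linearly along its geodesics. So $\Lambda_0$ orients its lamination, and no orbit follows a long piece of a leaf backwards.

\smallskip
\noindent\emph{Step 3: closed leaves.} Apply Lemma~\ref{runs} to the straight segments, with $\mathcal S_0$ the closed leaves of $\Lambda$, $\mathcal S_1=\mathcal S_0\cup\mathcal S$ and $m=2m_1+1+\operatorname{diam}S$. Its hypothesis holds because a chord that stays within $R+m_1$ of an axis is within $1$ of it, apart from two end parts of bounded length.

So a straight segment splits into boundedly many pieces. Each is bounded, or follows a closed leaf, or follows a part $\sigma$ of the chord that stays near closed leaves only for bounded lengths. Such a $\sigma$ also stays near special axes only for bounded lengths, since a closed geodesic followed by arbitrarily long parts of chords lies in $\Lambda$.

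\smallskip
\noindent\emph{Step 4: the other leaves.} For a leaf $\ell$ of $\wt\Lambda$, let $I_\ell$ be the interval of points of $\sigma$ within $R'$ of $\ell$. Suppose that $\sigma$ crosses $\ell$ and that $I_\ell$ contains no endpoint of $\sigma$. If $R'$ is a large enough uniform constant, Lemma~\ref{exit} gives a crossing passage in the part of the orbit that follows $I_\ell$. By Proposition~\ref{cross}, the intervals of this kind coming from one component of $\Lambda$ meet pairwise, so they have a common point. Call these points, one for each component, and the two endpoints of $\sigma$, \emph{distinguished}.

We claim that, for a uniform $L'$, every subsegment of $\sigma$ of length $L'$ meets some $I_\ell$ that contains a distinguished point. By compactness and the definition of $\Lambda$, for large $L'$ the subsegment has a long part within distance $1$ of a leaf. If this part meets a leaf, take that leaf as $\ell$.

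Otherwise the part lies in a complementary region and runs along a boundary leaf of it, which cannot be closed. There are finitely many boundary leaves modulo $\Gamma$, and a non-closed one runs along spikes of the region outside a compact arc. So the part contains a point $w$ deep in a spike. The complete geodesic extending $\sigma$ then meets a side $\ell$ of this spike or is asymptotic to it, and $w\in I_\ell$.

In both cases, $I_\ell$ contains an endpoint of $\sigma$, or else $\sigma$ crosses $\ell$ and $I_\ell$ contains one of the common points. This proves the claim.

For each distinguished point, choose two intervals $I_\ell$ containing it that reach farthest to the left and to the right, up to $1$. These boundedly many intervals cover $\sigma$ except for gaps of length at most $L'+2$. So the orbit splits into boundedly many pieces, each bounded or following a leaf. By Step 2, a piece that follows a non-closed leaf backwards is bounded. \qed

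\smallskip
Note that $\Lambda$ and $\mathcal K$ are invariant under every isometry of $S$ commuting with $f$.

\subsection{The Torus}\label{torus}

\begin{proof}[Proof of Theorem~\ref{B}]
Condition (H) holds. Suppose an admissible path crosses its translate by $T\in G$. By Lemmas \ref{forcing}(2) and \ref{three}, $T^{\pm1}$ is represented by the isotopy loop of a periodic orbit, and a lift of this loop to $\R^2$ is closed and visits at most $2|Z|$ points. So its diameter is less than a fixed integer $k$.

Let $O$ be the torus $\R^2/3k\Z^2$ with one cone point of order $3$, placed over a point of $\Fix(I)$. This is a hyperbolic orbifold, so it has a finite regular covering by a closed hyperbolic surface $S'$. The isotopy and the foliation lift to $S'$, giving a map $f'$ that commutes with the covering group. The preimage of $D$ is a finite union of disjoint disks, so the singularities of the lifted foliation lie in a disk.

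Each of the loops above lifts to a loop of $O$ contained in a disk with at most one cone point. The preimage of this disk in $S'$ is a union of disks, so any closed lift of the loop, or of a power of it, is contractible. Hence $f'$ satisfies (H), and the previous subsection applies to it.

Its lamination is invariant under the covering group. It therefore projects to a lamination $\Lambda$ of $O$, which misses the cone point because a rotation of order $3$ would make leaves cross. The natural map $\wt{S'}\to\R^2$ sends sets of bounded diameter to sets of bounded diameter. So every orbit of $\wt f$ splits into boundedly many pieces, each bounded or following a lift of a leaf. If $\Lambda$ is empty, we are in case (1).

If $\Lambda$ has a closed leaf, this leaf is essential in the torus. Its complement is an annulus with one cone point, and carries no further minimal lamination. So $\Lambda$ is this leaf, and we are in case (2).

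Otherwise, choose $\xi$ invariant under the covering group, by averaging. It then comes from a linear form on $\R^2$, which is bounded below on all displacements and is not bounded above on them. It also orients $\Lambda$. Integrating a transverse measure of a component $\Lambda_0$ gives a continuous function $\Phi$ on $\R^2$. This function is constant on the lifted leaves of $\Lambda$, and is the sum of a linear form $\Phi_0$ and a periodic function.

The group $\Phi_0(3k\Z^2)$ is not discrete. If it were, $\Phi$ would descend to a continuous map from the torus to a circle or a line. This map would be constant on a dense leaf, and hence on $\Lambda_0$. But it takes different values at the ends of a transversal that has small positive measure and endpoints in $\Lambda_0$.

So $\ker\Phi_0=\R v$ has irrational slope. All leaves stay within bounded distance of lines parallel to $v$, and hence so do all orbits. The form $\xi$ cannot vanish on $v$, and we may take $\xi(v)>0$. Its lower bound shows that $v$ is a strong dynamical direction.
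\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The only rational point of $\rho(\wt f)$ is $0$, so there is no rotational horseshoe. Both endpoints of the segment are rotation vectors of ergodic measures \cite{MZ}. An ergodic measure with rotation vector $0$ forces a fixed point of $\wt f$ \cite[Theorem 3.5]{Fr}.

Take $x\in\R^2$ with rotation vector $v$ and recurrent projection. Let $U$ be its component in $\R^2\setminus\Fix(\wt f)$, which is $\wt f$-invariant by \cite{BK}. There are $n_j\to\infty$ and $w_j\in\Z^2$ with $\wt f^{n_j}(x)-w_j\to x$. Then $U+w_j=U$ for large $j$, and $w_j/n_j\to v$. Since $v$ has irrational slope, the stabilizer of $U$ has rank two. So the projection of $U$ contains a connected finite graph whose complementary regions are disks, and $\Fix(\wt f)$ is inessential.

Theorem~\ref{B} now applies. The shape of $\rho(\wt f)$ excludes cases (1) and (2), and forces the direction in case (3) to be that of $v$.
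\end{proof}

\end{document}
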